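\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{First-order paramagnetic-ferromagnetic transition in a dilute double-exchange model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider classical core spins coupled to conduction electrons on a lattice of dimension $d\ge2$, for any nonzero exchange and any unfrustrated hopping of finite range. Without a mean field approximation, we prove that at every sufficiently low temperature there is a first-order transition between a paramagnetic gas and a locally ferromagnetic Fermi liquid. Its position and the density of the liquid are found asymptotically exactly. For small electron concentration $n$ in three dimensions, the two phases coexist from $T\propto n^{5/3}/\ln(1/n)$ up to a temperature of order $[\ln\ln(1/n)]^{2/3}[\ln(1/n)]^{-5/3}$. The transition temperature of the Dynamical Mean Field Approximation, which is linear in $n$, falls inside this two-phase region.
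\end{abstract}
\maketitle

\section{Introduction}

The double-exchange (DE) model \cite{zener,anderson,degennes} describes core spins which interact only through conduction electrons. With the spins treated as classical unit vectors ${\bf m}_x$, its Hamiltonian reads
\begin{equation}
\hat H=-\sum_{xy\alpha}t_{x-y}c^\dagger_{x\alpha}c_{y\alpha}
-J\sum_{x\alpha\beta}{\bf m}_x\cdot\boldsymbol\sigma_{\alpha\beta}\,c^\dagger_{x\alpha}c_{x\beta}.
\end{equation}
Here $x,y$ are sites of the $d$-dimensional cubic lattice, $c^\dagger$ and $c$ are electron operators, $\boldsymbol\sigma$ are the Pauli matrices, and $0<J<\infty$. We assume that the amplitudes $t_x=t_{-x}$ are nonnegative, have finite range, and are positive for nearest neighbours.

The transition temperature has mostly been calculated in the Dynamical Mean Field Approximation (DMFA) \cite{furukawa}. Kogan and Auslender \cite{ka} expressed it in closed form for arbitrary band, concentration $n$ and exchange. For a semi-circular band of half-width $W$, at fixed $J$ and $n\to0$, their formula gives a continuous transition at $T_c\approx0.53\,Wn$. Competing instabilities were mapped later \cite{fishman}, and simulations show a continuous transition when the lower subband is half filled \cite{alonso}. At small $n$, however, an electron can bind to a region of aligned spins, forming a ferron \cite{krivoglaz,nagaev}. Mean field and variational calculations then predict phase separation \cite{arovas,alonso2,pereira}, and percolation of ferrons leads to the estimate $T_c\propto n^{5/3}$ \cite{pereira}. These calculations rest on trial states and do not show that the true free energy is singular. The closest rigorous work known to us is that of Freericks, Lieb and Ueltschi \cite{flu}, who proved segregation in the ground state of the Falicov--Kimball model and bounded its electronic free energy at low temperatures.

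In this paper we prove that the DE model in any dimension $d\ge2$ has a first-order transition, and we locate it. The outcome, Eqs.~(\ref{main})--(\ref{T2}), replaces the DMFA formula at low concentration. The dense phase is a metal with a continuous symmetry, and we have no convergent expansion for it. We therefore never calculate its free energy exactly. Instead we assemble trial states from pieces of the equilibrium state itself, so that the bulk terms cancel in a Peierls argument.

\section{Electrons in a given spin configuration}

Let the lattice be a torus of $V=L^d$ sites. We count energies from the bottom of the ferromagnetic band, in units of the smallest nearest-neighbour amplitude. The one-electron Hamiltonian is
\begin{equation}
H(m)=K+J(1-{\bf m}_x\cdot\boldsymbol\sigma),\qquad K_{\bf k}=\sum_xt_x(1-\cos{\bf k}\cdot x),
\end{equation}
and both of its terms are nonnegative. With $dm$ the normalized uniform measure,
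\begin{equation}
Z=\int dm\,e^{F(m)},\qquad F=\Tr f(H)=\sum_xf_x,\qquad f(E)=\ln\big(1+e^{-\beta(E-\mu)}\big),
\end{equation}
where $f_x=\tr f(H)_{xx}$ and $\tr$ is the spin trace. Cutting a bond changes $F$ by $O(\beta)$, so the limit $g(\mu)=\lim V^{-1}\ln Z$ exists. It is convex and nonnegative, and $n=Tg'(\mu)$.

The pressure of the fully polarized Fermi sea is
\begin{equation}
P_0(\mu)=\int\frac{d^dk}{(2\pi)^d}(\mu-K_{\bf k})_+\simeq a\mu^{1+d/2},\qquad
a=\frac{(m^*/2\pi)^{d/2}}{\Gamma(2+d/2)},
\end{equation}
where $(m^*)^{-d}=\det\sum_xt_x\,x\otimes x$. Its density is $n_0=P_0'$. We write $\simeq$ when a ratio tends to one, and $\asymp$ when it stays between positive constants. Aligning a spin within an angle $\mu^{1/2}$ costs an entropy of about $\ln(1/\mu)$. This suggests the definitions
\begin{equation}\label{star}
P_0(\mu_*)=T\lambda,\qquad \lambda=\ln(1/\mu_*),\qquad B=\mu_*/T .
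\end{equation}
Take a large integer $M$ and put
\[
\varepsilon=M^{-1/2},\qquad h=M^{-1/4},\qquad r=\lfloor\mu_*^{-1/2}/M\rfloor,\qquad \ell=Mr .
\]
As $T\to0$ we have $\ell^2\mu_*\to1$ and $B\asymp\lambda\ell^d\to\infty$. We work in the window $|\mu-\mu_*|\le h\mu_*$, where $\beta P_0(\mu)=\lambda[1+O(h)]$.

Positive constants $c,C$ depend only on $d$, $J$ and the hopping, unless a further dependence is indicated. All parameters such as $M$ are fixed first, and then $T$ is taken small. Last, $L\to\infty$ through multiples of the lengths introduced. Lattice distances are measured in the maximum norm.

Divide the lattice into cubes of side $r$, called grains, and into cubes of side $\ell$, called boxes. Keeping only nearest-neighbour bonds inside grains, with unit amplitude, we get $H\ge\bigoplus H_{\rm gr}$, as in the theory of Lifshitz tails \cite{simon}. A grain is \emph{open} if the lowest eigenvalue of $H_{\rm gr}$ is at most $M\mu_*$. Let $A$ be the union of the open grains. Let $\psi$ be the ground state of an open grain, with $\sum|\psi_x|^2=r^d$, and let $\bar\psi$ be its mean. The Poincar\'e inequality gives $\sum|\psi_x-\bar\psi|^2\le Cr^d/M$. In this grain let $Q_x=(1+{\bf n}_x\cdot\boldsymbol\sigma)/2$ be the projector on $\bar\psi$. Outside $A$ put $Q_x=0$. Then
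\begin{gather}
H\ge cM\mu_*(1-Q),\label{gap}\\
\int dm\,1\{\text{a given grain is open}\}\le e^{-(1-C/M)\lambda r^d},\label{open}\\
\sum_{x\in A}|{\bf m}_x-{\bf n}_x|^2\le CV/M .\label{align}
\end{gather}

To check Eq.~(\ref{gap}), note that the second eigenvalue of $H_{\rm gr}$ is at least $cr^{-2}$. Otherwise two orthonormal states would both be close to constant spinors. Their exchange energies would then add up to nearly $2J$, which is the trace of the exchange term on constant spinors. In an open grain the normalized ground state has $(1-Q)$-weight at most $Cr^2$ times its energy. Splitting any vector into the ground state and an orthogonal part, we obtain $1-Q\le Cr^2H_{\rm gr}$. In the other grains Eq.~(\ref{gap}) holds by definition.

For Eq.~(\ref{open}), let $\Sigma_x=(1-{\bf m}_x\cdot\boldsymbol\sigma)/2$. On every bond
\[
\tfrac12|{\bf m}_x-{\bf m}_y||\psi_x|=|(\Sigma_x-\Sigma_y)\psi_x|\le|\Sigma_x\psi_x|+|\Sigma_y\psi_y|+|\psi_x-\psi_y| .
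\]
The squares of the right side sum to at most $CM\mu_*r^d$, and $|\psi_x|\ge1/2$ on all but $Cr^d/M$ sites. Hence $|{\bf m}_x-{\bf m}_y|^2\le M^2\mu_*$ on all but $Cr^d/M$ of the bonds parallel to the first axis. Under $dm$ these events are independent, each of probability $M^2\mu_*/4$. There are at most $2^{r^d}$ choices of the exceptional bonds, and Eq.~(\ref{open}) follows. Equation (\ref{align}) follows from $\frac12|{\bf m}_x-{\bf n}_x||\bar\psi|=|\Sigma_x\bar\psi|\le|\Sigma_x\psi_x|+|\psi_x-\bar\psi|$.

Next we need bounds on the electron density. Put $\rho=e^{-H/\mu_*}$ and $\rho_x=\tr\rho_{xx}$. Let $\gamma$ be the Fermi function of $H$, and let $S(\gamma)=-\gamma\ln\gamma-(1-\gamma)\ln(1-\gamma)$. The Trotter formula gives $\|(e^{-\tau H})_{xy}\|\le(e^{-\tau K})_{xy}$, because the latter kernel is nonnegative. Therefore
\begin{equation}\label{point}
\gamma\le C\rho,\qquad S(\gamma)\le C\rho,\qquad f(H)\le CB\rho,\qquad \rho_x\le C\ell^{-d},\qquad 0\le f_x\le C\lambda .
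\end{equation}
For a real function $\theta_x$ and any function $\gamma'$ of $H$ we have the localization formula \cite{cfks}
\begin{equation}\label{ims}
\Tr H\theta\gamma'\theta=\Tr\theta^2H\gamma'+\tfrac12\sum_{xy}t_{x-y}(\theta_x-\theta_y)^2\,{\rm Re}\tr\gamma'_{xy}.
\end{equation}
If $0\le\gamma'\le C\rho$, then $\beta$ times the last term is bounded in modulus by $C{\cal I}(\theta)$, where
\[
{\cal I}(\theta)=\beta\sum_{xy}t_{x-y}(\theta_x-\theta_y)^2\rho_x .
\]
A slope $1/(w\ell)$ of $\theta$ contributes at most $C\lambda/w^2$ per site to ${\cal I}$.

Let $U$ be a union of boxes. Apply Eqs.~(\ref{gap}) and (\ref{ims}) to $\rho$, with $\theta$ falling from one to zero within a distance $\ell$ of $U$. Since $H\rho\le2\mu_*e^{-H/2\mu_*}$, we get $\sum_U\tr(1-Q_x)\rho_{xx}\le C\ell^{-d}|U|/M$. Consequently, for any constant spin projector $\Pi$, including $\Pi=0$,
\begin{equation}\label{minor}
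\sum_{x\in U}\tr(1-\Pi)\rho_{xx}\le C\ell^{-d}\Big(\sum_{x\in U}\|Q_x-\Pi\|^2+|U|/M\Big).
\end{equation}
Here and below $\|\cdot\|$ is the Hilbert--Schmidt norm.

The basic estimate of this section involves the roughness of a matrix field $O_x$,
\[
\Delta_x(O)=\ell^{-d}\sum_{|y-x|\le2\ell}\|O_x-O_y\|^2,\qquad {\cal D}(O)=\sum_x\Delta_x(O).
\]
For every spin configuration and every $0\le\theta_x\le1$,
\begin{equation}\label{ber}
\sum_x\theta_x^2f_x\le\big[\beta P_0(\mu)+C\varepsilon\lambda\big]\sum_{x\in A}\theta_x^2-c\lambda{\cal D}(\theta^2Q)+C{\cal I}(\theta)+2e^{-\varepsilon B}\sum_x\theta_x^2 .
\end{equation}
The first term is of the Berezin--Li--Yau type \cite{berezin}. The second plays the role of the boundary term of Ref.~\cite{flu}, and we obtain it by slicing in energy as in Ref.~\cite{flls}.

Put $\mu'=\mu+\varepsilon\mu_*$, so that $f(E)\le\beta(\mu'-E)_++e^{-\varepsilon B}$. By Eq.~(\ref{ims}) it remains to bound $\Tr(\mu'-H)\gamma_\theta$, where $\gamma_\theta=\theta\,1\{H<\mu'\}\,\theta$. Combining $H\ge K$ with Eq.~(\ref{gap}), we have
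\[
\mu'-H\le G-\frac{4\mu_*}{\varepsilon}(1-Q),\qquad G=\max\{\mu'-(1-C_1\varepsilon)K,\,-\mu_*\},
\]
for a sufficiently large constant $C_1$. Let $\gamma_Q=Q\gamma_\theta Q$, $N_1=\Tr\gamma_Q$ and $N_2=\Tr(1-Q)\gamma_\theta$. Since $|G|\le2\mu_*$,
\[
|\Tr G(\gamma_\theta-\gamma_Q)|\le2\mu_*\big(2\sqrt{N_1N_2}+N_2\big)\le2\mu_*(\varepsilon N_1+2N_2/\varepsilon).
\]
Thus $\Tr(\mu'-H)\gamma_\theta\le\Tr G\gamma_Q+2\varepsilon\mu_*N_1$, where $N_1\le C\ell^{-d}\sum_A\theta_x^2$.

Now put $O=\theta^2Q$, so that $0\le\gamma_Q\le O\le1$. With $G=G_+-G_-$,
\begin{equation}\label{split}
\Tr G\gamma_Q=\Tr G_+O-\big[\Tr G_+(O-\gamma_Q)+\Tr G_-\gamma_Q\big].
\end{equation}
The projector $Q_x$ has rank one on $A$, so the first term equals $[P_0(\mu)+O(\varepsilon\mu_*\ell^{-d})]\sum_A\theta_x^2$. Let $\pi_\pm$ project on $\pm G>E$, for $E>0$. Writing $O=(O-\gamma_Q)+\gamma_Q$, we find
\[
\|\pi_+O\pi_-\|^2\le2\Tr\pi_+(O-\gamma_Q)+2\Tr\pi_-\gamma_Q .
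\]
Integration over $E$ shows that the bracket in Eq.~(\ref{split}) is at least
\[
\frac12\sum_{\bf q}\|\hat O({\bf q})\|^2\;\frac1V\sum_{\bf k}\min\{G_+({\bf k}),G_-({\bf k}+{\bf q})\},
\]
where $\hat O$ is the unitary Fourier transform.

The last factor converges, uniformly in ${\bf q}$, to an integral which is at least $c\mu_*\ell^{-d}\min(1,\ell^2q^2)$. Indeed, for small $\ell q$ take the part of the surface $G=0$ on which ${\bf q}\cdot\nabla K\ge cq/\ell$. The points displaced from it by $-s{\bf q}$, with $1/3<s<2/3$, fill a volume $cq\ell^{1-d}$. There both $G({\bf k})$ and $-G({\bf k}+{\bf q})$ exceed $cq/\ell$. For larger $q$, a fixed fraction of the Fermi sea contributes $c\mu_*$. The error of the Riemann sum multiplies $\sum\|O_x\|^2\le\sum_A\theta_x^2$ and is absorbed in the $\varepsilon$ term. Finally, ${\cal D}(O)\le C\sum_{\bf q}\|\hat O\|^2\min(1,\ell^2q^2)$, which completes the proof of Eq.~(\ref{ber}).

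\section{Joining of spin configurations}

For a probability density $\omega(m)$, let $I(\omega)=\int dm\,\omega\ln\omega$. The Gibbs principle states that $\ln Z\ge\langle F\rangle_\omega-I(\omega)$. Order the grains. Let $r^di_x$ be the mean relative entropy, with respect to $dm$, of the grain containing $x$, conditioned on all earlier grains. Then $I=\sum_xi_x$. Dropping conditions can only lower a mean relative entropy. Hence the marginal of $\omega$ on a union $U$ of grains has $I\le\sum_Ui_x$, as in the proof of Shearer's inequality \cite{shearer}. An event of probability $p$ whose reference probability is $p_0$ costs a relative entropy of at least $p\ln(1/p_0)-\ln2$. So Eq.~(\ref{open}) gives
\begin{equation}\label{info}
i_x\ge\lambda\,\omega(x\in A)-C\varepsilon\lambda .
\end{equation}
We put $e_x=\langle f_x\rangle_\omega-i_x$. If $\omega$ is the Gibbs distribution conditioned on an event, then $\sum_xe_x$ is the logarithm of the part of $Z$ which comes from that event.

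Take a large integer $w$, with $h\le w^{-2}$, and divide the lattice into $V_c$ \emph{cells} of side $w^3\ell$. The natural free energy of one face of a cell is
\[
\Phi=\lambda w^{3(d-1)}\ell^d .
\]
Let $z^+$ be the union of the $3^d$ cells touching or equal to the cell $z$. We call $z$ \emph{perfect} of sign $\nu$ if
\begin{equation}\label{perfect}
\lambda\sum_{x\in z^+}\|Q_x-\Pi\|^2\le\Phi/w
\end{equation}
for some constant projector $\Pi$, of rank one when $\nu=+$ and equal to zero when $\nu=-$.

Choose functions $\theta_z$ with $\sum_z\theta_z^2=1$, as products of one-dimensional profiles. Each profile falls from one to zero, as the cosine of a linear function, across the layer of half-width $(w-1)\ell$ around a face. For a set $R$ of cells put $\theta_R^2=\sum_{z\in R}\theta_z^2$. The slope of $\theta_R$ is at most $C/(w\ell)$. Let $\partial R$ consist of the cells of $R$ which share a face with a cell outside $R$.

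Fix $\omega$, a sign $\nu$ and a nonempty $R$. Let $\phi_z$ be the probability that $z$ is not perfect of sign $\nu$. We shall show that
\begin{equation}\label{join}
\sum_x\theta_R^2(x)\,e_x\le\frac{|R|}{V_c}\ln Z+C\Phi\Big(\frac{|\partial R|}{w}+\sum_{z\in\partial R}\phi_z+\frac{|\partial R|}{|R|}\sum_{z\in R}\phi_z\Big).
\end{equation}
Thus a region of any shape carries no more than its share of $\ln Z$, up to a surface term which is small if most cells are perfect.

We cover the torus by copies of $R$, following Matheron's dead leaves construction \cite{matheron}. Take independent samples $m^1,m^2,\dots$ of $\omega$. Translate each sample, together with its copy of $R$, by an independent uniform vector of the cell lattice. The index $j$ will mark translated quantities. Each cell is owned by the first copy which covers it. Let $R_j$ be the set owned by copy $j$, and let $\theta_j=\theta_{R_j}$. For the moment the translations are fixed.

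A \emph{seam} is a face between cells with different owners. It is \emph{regular} if each of its two cells is perfect of sign $\nu$ in the copy which owns it. Regular seams will be bridged if $\nu=+$, and all other seams will be cut. We call an error \emph{admissible} if it is at most $C\Phi/w$ per regular seam and $C\Phi$ per irregular seam. An error of $C\lambda/w^2$ per site within $3w\ell$ of the seams is admissible. So is an error of $C\lambda$ per site within $3w\ell$ of their $(d-2)$-dimensional rims.

Let $\zeta$ vanish within $2w\ell$ of the rims and equal one beyond $3w\ell$, with slope at most $C/(w\ell)$. Where $\zeta>0$, a site lies within $(w+2)\ell$ of at most one seam, and $s$ denotes its signed distance from that seam. Let $Y$ be the set of sites within $w\ell$ of the seams. Its parts with $\zeta>0$ at cut and at bridged seams are $Y_{\rm cut}$ and $Y_{\rm br}$.

Consider the cuts first. Near a cut seam let an angle $\alpha$ grow linearly from $0$ at $|s|=w\ell$ to $\pi/2$ at $|s|=(w+1)\ell$. Put $\alpha=0$ in $Y_{\rm cut}$ and $\alpha=\pi/2$ away from cut seams. Define
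\[
\chi_j=\zeta\theta_j\sin\alpha,\qquad \bar\chi_j=\zeta\theta_j\cos\alpha .
\]
Apply Eq.~(\ref{ber}) to $\bar\chi_j$ and Eq.~(\ref{point}) near the rims. Up to admissible errors,
\begin{equation}\label{cut}
\sum_{jx}\chi_j^2f^j_x\ge\sum_{jx}\theta_j^2f^j_x-\lambda\sum_j\sum_{x\in Y_{\rm cut}\cap A_j}\theta_j^2 .
\end{equation}
Only the layers of thickness $\ell$ in which $\alpha$ varies need comment. Their contributions to ${\cal I}(\bar\chi_j)$ and to $\lambda\sum_{A_j}\bar\chi_j^2$ are at most $C\Phi$ per seam. At a regular cut seam we have $\nu=-$, and they are at most $C\Phi/w$ by Eqs.~(\ref{minor}) and (\ref{perfect}) with $\Pi=0$. For the same reasons $\sum_j{\cal I}(\chi_j)$ is admissible.

At a bridged seam each of the two copies has a projector $\Pi_j=(1+{\bf n}_j\cdot\boldsymbol\sigma)/2$ satisfying Eq.~(\ref{perfect}). Let ${\bf n}(s)$ move uniformly along a shortest arc from one of these directions to the other as $s$ crosses $|s|\le w\ell/2$. Let $U_j(s)\in SU(2)$ be the rotation about the axis of this arc which takes ${\bf n}_j$ to ${\bf n}(s)$, continuous in $s$ and equal to one on the side of copy $j$. Let $u=\sin\alpha'$, where $\alpha'$ vanishes for $|s|\le(w-1)\ell$ and grows linearly to $\pi/2$ at $|s|=w\ell$. Put
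\[
X_j=\chi_jU_j\big[\Pi_j+u(1-\Pi_j)\big]\quad\text{in }Y_{\rm br},\qquad X_j=\chi_j\quad\text{elsewhere}.
\]
Since $\sum_jX_jX_j^\dagger\le1$, the matrix $\sum_jX_j\gamma^jX_j^\dagger$ obeys the Pauli principle. The variational principle for fermions and Jensen's trace inequality \cite{hp} give, for any spins $m'$,
\begin{equation}\label{trial}
F(m')\ge\sum_j\Big[\Tr X_jS(\gamma^j)X_j^\dagger-\beta\Tr\big(H(m')-\mu\big)X_j\gamma^jX_j^\dagger\Big].
\end{equation}

We first choose reference spins $\tilde m$ which follow the electrons. Outside $Y$ they are the spins of the owner. In $Y_{\rm br}$ we take $\tilde{\bf m}={\bf n}(s)$ where $u=0$. Where $u>0$ only the owner $j$ is present. There $\tilde{\bf m}_x$ is the direction of the spinor $\Xi\xi$, where $\Xi=\Pi_j+u(1-\Pi_j)$ and $\xi$ is the unit spinor along ${\bf m}^j_x$. The rest of $Y$ carries no trial electrons.

Compare the $j$th term of Eq.~(\ref{trial}) at $m'=\tilde m$ with the same expression for $X_j=\chi_j$ and $m'=m^j$. By Eq.~(\ref{ims}) the latter equals $\sum_x\chi_j^2f^j_x+O({\cal I}(\chi_j))$. There are four changes.

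(i) The exchange energy does not increase. It vanishes where $u=0$. Where $u>0$, we have $\det\Xi=u$ and $|\Xi\xi|\ge u$. Hence for any spinor $\psi$
\[
2J\,\frac{|\det(\Xi\xi,\Xi\psi)|^2}{|\Xi\xi|^2}\le2J\,|\det(\xi,\psi)|^2 ,
\]
and the two sides are the new and the old exchange energies.

(ii) The factor $u$ acts only on the $(1-\Pi_j)$ component. On a bond,
\[
|u_x\psi_x-u_y\psi_y|^2\le|\psi_x-\psi_y|^2+(\alpha'_x-\alpha'_y)^2|\psi_x||\psi_y| .
\]
So the kinetic energy grows by at most $C\ell^{-2}$ times the weight of that component near the seam.

(iii) The rotation varies only where $u=0$. There $\Pi_jU_j^\dagger(x)U_j(y)\Pi_j=\cos(\vartheta/2)\,\Pi_j$, with $\vartheta\le C/(w\ell)$ on a bond. This costs $C\lambda/w^2$ per site.

(iv) The particle number and the entropy lose at most the $(1-\Pi_j)$ weights of $\gamma^j$ and $S(\gamma^j)$ in $Y_{\rm br}$.

By Eqs.~(\ref{point}), (\ref{minor}) and (\ref{perfect}), the losses (ii) and (iv) are at most $C\Phi/w$ per seam. Thus all four changes are admissible.

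The actual spins $m'$ coincide with $\tilde m$ outside $Y$. In $Y_{\rm br}$ each is drawn independently from the spherical cap of relative area $\mu_*/\lambda$ centred at $\tilde{\bf m}_x$. In the rest of $Y$ they are uniform. The mean over a cap is $(1-\mu_*/\lambda)\tilde{\bf m}_x$, so this noise lowers the average of the right side of Eq.~(\ref{trial}) by at most $C$ per site. This is admissible because $\lambda\to\infty$.

By the chain rule and convexity, the distribution of $m'$ satisfies
\[
I\le\sum_j\sum_{x\in R_j\setminus Y}i^j_x+(\lambda+\ln\lambda)\langle|Y_{\rm br}|\rangle .
\]
On the other hand, Eqs.~(\ref{info}) and (\ref{perfect}) give, up to admissible errors,
\[
\sum_j\sum_{x\in Y}\theta_j^2i^j_x\ge\lambda\Big\langle|Y_{\rm br}|+\sum_j\sum_{x\in Y_{\rm cut}\cap A_j}\theta_j^2\Big\rangle .
\]
Outside $Y$ the function $\theta_j$ is the indicator of $R_j$. Combining the last two inequalities with Eq.~(\ref{cut}) and the Gibbs principle, we obtain
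\begin{equation}\label{leaves}
\ln Z\ge\sum_{jx}\theta_j^2e^j_x-\langle\text{admissible errors}\rangle .
\end{equation}

It remains to average over the translations. Put $p=|R|/V_c$ and $p'=|\partial R|/V_c$. A given cell $z$ of $R$ is owned in copy $j$ with probability $(1-p)^{j-1}$, and these probabilities sum to $1/p$. The first term in Eq.~(\ref{leaves}) therefore averages to $p^{-1}\sum_x\theta_R^2e_x$. An owned cell can have a seam in two ways. Either $z\in\partial R$, or a face of $z$ bounds an earlier copy of $R$. The probability of being owned and having a face of the second kind is at most $2d(j-1)p'(1-p)^{j-2}$, which sums to $2dp'/p^2$. Each seam of $z$ is charged $C\Phi(1/w+\phi_z)$. Multiplying by $p$, we arrive at Eq.~(\ref{join}).

\section{Interfaces}

Divide the lattice into $V_b$ \emph{blocks} of side $\Lambda\ell$, where $\Lambda=Nw^3$ and $N$ is a large integer. Let $b^+$ be the union of the $3^d$ blocks around $b$, write $\Delta_x=\Delta_x(Q)$, and take a small $\kappa>0$. A block is \emph{bad} if
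\begin{equation}\label{bad}
\sum_{x\in b^+}\Delta_x>\kappa\Lambda^{d-1}\ell^d .
\end{equation}
Otherwise it is good. A good block has type $+$ if $A$ fills more than half of $b^+$, and type $-$ if it does not.

A good block is nearly pure. Note that $\|Q_x-Q_y\|^2=1$ when exactly one of $x,y$ lies in $A$. Colour each box of $b^+$ by its majority. The number of faces between boxes of different colours is at most $C\kappa\Lambda^{d-1}$. The minority sites inside the boxes number at most $C\kappa\Lambda^{d-1}\ell^d$. By the isoperimetric inequality in a cube \cite{bl}, the minority fills at most a fraction $C(\kappa^{d/(d-1)}+\kappa/\Lambda)$ of $b^+$. In particular, good blocks which touch have the same type.

In a cube $U$ made of boxes, join $x$ to $y$ through points distributed uniformly in a chain of adjacent boxes. This shows that for some $y\in U$
\begin{equation}\label{poin}
\sum_{x\in U}\|Q_x-Q_y\|^2\le C_U\sum_{x\in U}\Delta_x,
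\end{equation}
where $C_U$ depends only on the number of boxes. So a cell which is perfect of neither sign has $\sum_{z^+}\Delta_x\ge c_w\ell^d$. A cell which is perfect of the wrong sign consists mostly of minority sites. In a good block of type $\nu$, the fraction of cells which are not perfect of sign $\nu$ is therefore at most
\begin{equation}\label{phi}
\phi=C\kappa^{d/(d-1)}+C_w/N .
\end{equation}
The parameters will be such that $\phi\le1/2$.

Put $\eta=e^{-c_1B}$, with $c_1$ to be chosen. Call a configuration \emph{mixed} if it has at least $\eta V_b$ blocks of each type. We show that mixed configurations have vanishing probability.

In this paragraph and the next four, distances and volumes are counted in blocks. Take all blocks within distance 5 of a bad block. Split this set into \emph{clusters}, two blocks being connected if they touch. Let $D$ be the smallest power of two for which at least $\phi\eta V_b(2D)^{-d-1}$ clusters have diameter in $[D,2D)$. If there is no such power below $V_b^{1/d}/10$, let $D$ be the largest power of two below that number. Clusters of diameter less than $D$ are called small. Let $\Gamma$ be the set of bad blocks in the remaining clusters.

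The \emph{hull} of a small cluster is obtained by filling its holes. Summing over powers of two, we see that the hulls have total volume at most $\phi\eta V_b$. Any two of them are nested or share no face, and none meets a cluster which is not small. We use the fact that the exterior boundary of a finite set, connected through touching, is connected \cite{kesten}. For a small cluster this boundary consists of good blocks, and so has a single type. Label each maximal hull by that type, and label the other blocks outside $\Gamma$ by their own types. Adjacent blocks outside $\Gamma$ now have equal labels. In a mixed configuration each label occupies at least $\eta V_b/2$ blocks. Hence $\Gamma$ is not empty, and by the choice of $D$
\begin{equation}\label{size}
|\Gamma|\ge cD,\qquad |\Gamma|\ge c\,\phi\eta V_bD^{-d-1}.
\end{equation}
(If $D$ takes its default value, the second bound follows from the first for large $L$.)

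Fix a \emph{pattern}, that is, $D$, $\Gamma$ and the labels. Let $Z'$ be the part of $Z$ coming from mixed configurations with this pattern, and let $\omega$ be the corresponding conditional distribution. Let $R^0_\nu$ consist of the blocks with label $\nu$ at distance at least 4 from $\Gamma$. If $|R^0_\nu|<\eta V_b/4$, at least $\eta V_b/4$ blocks lie within distance 3 of $\Gamma$. Then $|R^0_\nu|\le C|\Gamma|$, and we replace $R^0_\nu$ by the empty set.

Translate both sets by a common vector, uniform among the $N^d$ cell positions in a block. Call the results $R_\pm$, and call the rest of the torus $R_0$. The set $R_0$ has volume at most $C|\Gamma|$, and $\partial R_\pm$ contain at most $CN^{d-1}|\Gamma|$ cells.

The cells of $\partial R_\nu$ lie at distances 3 to 5 from $\Gamma$, in good blocks of type $\nu$. After averaging over the translation, each of them has $\phi_z\le2^d\phi$. The other cells of $R_\nu$ lie in good blocks of type $\nu$ or in hulls. Since $|R^0_\nu|\ge\eta V_b/4$, the mean of $\phi_z$ over $R_\nu$ is at most $C\phi$.

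Equation (\ref{join}), averaged over the translation, now gives
\[
\sum_x(\theta_{R_+}^2+\theta_{R_-}^2)e_x\le\ln Z+C\lambda\ell^d\Lambda^{d-1}|\Gamma|\,(1/w+\phi),
\]
where we used $\ln Z\ge0$. On $b^+$ for $b\in\Gamma$, and within $2\ell$ of it, we have $\theta_{R_0}=1$. Equations (\ref{ber}), (\ref{info}) and (\ref{bad}) therefore give
\[
\sum_x\theta_{R_0}^2e_x\le\lambda\ell^d\Lambda^{d-1}|\Gamma|\,(-c\kappa+C/w+Ch\Lambda).
\]
Adding the two inequalities, we find
\begin{equation}
\ln\frac{Z'}{Z}\le-\lambda\ell^d\Lambda^{d-1}|\Gamma|\Big(c\kappa-C\kappa^{d/(d-1)}-\frac Cw-\frac{C_w}N-Ch\Lambda\Big).
\end{equation}
Choose $\kappa$ small, and then $w$, $N$ and $M$ large, in this order. The bracket becomes at least $c\kappa/2$, so
\begin{equation}\label{peierls}
Z'/Z\le e^{-c_2B|\Gamma|}.
\end{equation}
From here on $\kappa$, $w$, $N$ and $c_2>0$ are fixed, and constants may depend on them. We remain free to increase $M$.

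Let us count the patterns with given $D$ and $|\Gamma|$. There are at most $j=C|\Gamma|/D$ clusters in $\Gamma$. One block in each can be chosen in at most $y^{-j}(1+y)^{V_b}$ ways, for any $0<y<1$. Take $y=\phi\eta D^{-d-1}$ and use Eq.~(\ref{size}). The shapes of the clusters and the labels contribute a factor $C^{|\Gamma|}$. The number of patterns is thus at most $\exp[C|\Gamma|(1+c_1B)]$. For small $c_1$ and large $B$ this is less than $e^{c_2B|\Gamma|/2}$. By Eq.~(\ref{size}), $|\Gamma|\ge c(\eta V_b)^{1/(d+2)}$, while $D$ takes only $O(\ln L)$ values. Summing Eq.~(\ref{peierls}), we conclude that throughout the window
\begin{equation}\label{nomix}
{\rm Prob}\{\text{mixed}\}\to0\qquad(L\to\infty).
\end{equation}

\section{Transition temperatures}

The final step is to deduce a jump from the excluded intermediate states, as in Ref.~\cite{ks}. Let $Z_\nu$ be the part of $Z$ from configurations with fewer than $\eta V_b$ blocks of type $-\nu$. These sets of configurations do not depend on $\mu$. Hence $g_\nu=\limsup V^{-1}\ln Z_\nu$ is convex and nondecreasing in $\mu$. By Eq.~(\ref{nomix}), $g=\max(g_+,g_-)$ in the window.

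Apply Eq.~(\ref{poin}) in the good blocks and Eq.~(\ref{bad}) in the bad ones. This gives
\begin{equation}\label{vol}
|A|\le C{\cal D}(Q)+\eta V\quad\text{in }Z_-,\qquad V-|A|\le C{\cal D}(Q)+\eta V\quad\text{in }Z_+ .
\end{equation}
Insert these bounds into Eq.~(\ref{ber}) with $\theta=1$, taking $M$ large. In $Z_-$ we get
\[
F\le(1-c)\lambda|A|+V\big(C\lambda\eta+2e^{-\varepsilon B}\big).
\]
The grains are independent under $dm$, so Eq.~(\ref{open}) yields
\begin{equation}\label{gminus}
g_-\le e^{-c_MB}.
\end{equation}
In $Z_+$ the bound on $F$ contains the term $-c\lambda(V-|A|)$. Summing over the $2^{V/r^d}$ possible sets $A$ with Eq.~(\ref{open}), we get the first of the inequalities
\begin{equation}\label{gplus}
g_+\le\beta P_0(\mu)-\lambda+C\varepsilon\lambda,\qquad g\ge\beta P_0(\mu)-\lambda-\varepsilon\lambda .
\end{equation}
The second follows from the trial state in which all spins are uniform in one cap of relative area $\mu_*/\lambda$ and the electrons fill the polarized Fermi sea.

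Recall that $\beta P_0(\mu_*)=\lambda$ and $\beta n_0(\mu_*)\asymp\lambda/\mu_*$. At $\mu=(1-C'\varepsilon)\mu_*$, with $C'$ large, we have $g_+<0\le g_-$. At $\mu=(1+C'\varepsilon)\mu_*$ we have $g_+=g>g_-$. So $g_+=g_-=g$ at some intermediate point $\mu_t$. Let $n_\mp$ be $T$ times the left and right derivatives of $g$ at this point, and put $\delta=h\mu_*/2$. Since $g\ge g_\pm$ with equality at $\mu_t$, convexity gives
\[
\beta n_-\le\frac{g_-(\mu_t+\delta)-g(\mu_t)}{\delta},\qquad
\frac{g(\mu_t)-g_+(\mu_t-\delta)}{\delta}\le\beta n_+\le\frac{g(\mu_t+\delta)-g(\mu_t)}{\delta}.
\]
By Eqs.~(\ref{gminus}) and (\ref{gplus}), $n_-\le e^{-c_MB}$ and $n_+=n_0(\mu_*)[1+O(h)]$. A monotone function jumps across the level $n_0(\mu_*)/2$ at only one point, so $\mu_t$ does not depend on $M$. We may therefore fix $M$ in the bound on $n_-$ and let it grow in the estimates of $\mu_t$ and $n_+$.

A lower bound on $n_-$ comes from single ferrons. The concentration at $\mu=0$ is at most $n_-$. There $\gamma\ge f(H)/2$, and the Gibbs average of $F$ is at least its average over $dm$. With probability $e^{-\lambda\ell^d}$ all spins of a box lie in a given cap of relative area $\mu_*$. The box then supports a trial state of energy at most $C\mu_*$. Since $f$ is convex and positive, each such box adds at least $f(C\mu_*)$ to $F$. Hence $n_-\ge e^{-CB}$.

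Let us identify the phases. For $\mu<\mu_t$ we have $f(H)\le CB\gamma$. The Gibbs distribution then satisfies $I\le\langle F\rangle$, and $\limsup I/V\le CBn_-$. For a given separation there are at least $V/3$ disjoint pairs of sites, all with the same distribution. Superadditivity of $I$ and Pinsker's inequality show that the correlation of any two spins is exponentially small in $B$.

Just above $\mu_t$ we have $g_-<g$, because the slope of $g_-$ is exponentially small there. The second bound in Eq.~(\ref{vol}) then holds with probability tending to one. Equations (\ref{ber}) and (\ref{info}), with $\ln Z\ge0$, give $\langle{\cal D}(Q)\rangle\le ChV$. Use Eq.~(\ref{align}), chains of boxes as in Eq.~(\ref{poin}), and translation invariance. They give $\langle|{\bf m}_x-{\bf m}_y|^2\rangle\le C_Rh$ for $|x-y|\le R\ell$, and $h$ can be taken arbitrarily small.

We have thus proved the following. \emph{Let $d\ge2$ and $J>0$, and let the hopping be as in Sec.~I. There is $T_0>0$ such that at every $T<T_0$ the concentration jumps from $n_-$ to $n_+$ at a chemical potential $\mu_t(T)$. As $T\to0$,}
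\begin{equation}\label{main}
\mu_t\simeq\mu_*\simeq\left[\frac{2T\ln(1/T)}{(d+2)a}\right]^{2/(d+2)},\qquad
n_+\simeq n_0(\mu_*),\qquad e^{-C\mu_*/T}\le n_-\le e^{-c\mu_*/T}.
\end{equation}
\emph{For every fixed $R$, the spin correlations in the two phases obey}
\begin{equation}\label{corr}
\begin{aligned}
|\langle{\bf m}_x\cdot{\bf m}_y\rangle|&\le e^{-c\mu_*/T}&&(\mu<\mu_t,\ x\ne y),\\
\langle{\bf m}_x\cdot{\bf m}_y\rangle&\ge1-o(1)&&(\mu\downarrow\mu_t,\ |x-y|\le R\mu_*^{-1/2}).
\end{aligned}
\end{equation}
The leading terms of $\mu_t$ and $n_+$ do not depend on $J$.

Now fix a small concentration $n$. Whenever $n_-(T)<n<n_+(T)$, the canonical free energy is linear in the concentration and equals that of a mixture of the two phases. Define $E_F$ by $n_0(E_F)=n$. On the liquid side, Eq.~(\ref{star}) with $P_0(E_F)\simeq2nE_F/(d+2)$ and $\lambda\simeq(2/d)\ln(1/n)$ shows that coexistence begins at
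\begin{equation}\label{T1}
T_1\simeq\frac{d}{d+2}\,\frac{nE_F}{\ln(1/n)} .
\end{equation}
On the gas side, the boundary is at $B\asymp\ln(1/n)$. Since $T=\mu_*/B\asymp(\ln B)^{2/d}B^{-1-2/d}$, it is at a temperature of order
\begin{equation}\label{T2}
T_2=\frac{[\ln\ln(1/n)]^{2/d}}{[\ln(1/n)]^{1+2/d}} .
\end{equation}
More precisely, as $n\to0$ the two phases coexist at all temperatures between $[1+o(1)]T_1$ and $cT_2$. For $CT_2<T<T_0$ the system is in the paramagnetic gas phase.

\section{Transition for the simple cubic lattice}

As an example take $d=3$ with nearest-neighbour hopping $t$. Then $P_0\simeq\mu^{5/2}/(15\pi^2t^{3/2})$, and Eq.~(\ref{main}) becomes
\begin{equation}
\mu_t\simeq t\left(6\pi^2\,\frac Tt\ln\frac tT\right)^{2/5},\qquad
n_+\simeq(6\pi^2)^{-2/5}\left(\frac Tt\ln\frac tT\right)^{3/5}.
\end{equation}
The two characteristic temperatures are
\begin{equation}
T_1\simeq\frac35(6\pi^2)^{2/3}\,\frac{t\,n^{5/3}}{\ln(1/n)},\qquad
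T_2=t\,\frac{[\ln\ln(1/n)]^{2/3}}{[\ln(1/n)]^{5/3}} .
\end{equation}
The power $n^{5/3}$ in $T_1$ agrees with the percolation estimate of Ref.~\cite{pereira}. The logarithm reflects the entropy of classical spins.

Any temperature proportional to $n$, such as the DMFA value of Ref.~\cite{ka}, satisfies $T_1\ll T\ll T_2$ as $n\to0$. At such a temperature the liquid has density of order $[n\ln(1/n)]^{3/5}$ and fills a small part of the sample. By the lever rule it holds all but a fraction at most $n_-/n$ of the electrons, and this fraction vanishes faster than any power of $n$. On cooling, the paramagnet has therefore already given way at a temperature of order $T_2$, which exceeds the DMFA value by a factor $n^{-1+o(1)}$.

\section{Limits of validity}

The transition found here is a singularity of the exact free energy at fixed nonzero temperature. Ferromagnetic order in the liquid has been established over any fixed number of Fermi wavelengths, Eq.~(\ref{corr}). We have not proved that it extends to infinite distances. We expect that it does for $d\ge3$, in which case spontaneous magnetization first appears at the transition described above. For $d=2$ no such order is expected, but the jump of the concentration is present all the same.

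The proof gives neither a useful value of $T_0$ nor the constant multiplying $T_2$, and it is not uniform as $J\to0$. It says nothing against the DMFA formula at intermediate concentrations. The long-range Coulomb interaction, which opposes macroscopic phase separation \cite{pereira}, is not part of the model.

In conclusion, the dilute DE model with classical spins has been shown to undergo a first-order transition in every dimension $d\ge2$ and for every nonzero exchange. The transition line and the liquid boundary of the two-phase region were obtained with exact leading coefficients. The temperature at which the paramagnet gives way was determined up to a constant factor. It vanishes only logarithmically with the electron concentration.

\end{document}
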